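\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SH}{\mathcal{S}_H^0}
\newcommand{\KH}{\mathcal{K}_H^0}
\newcommand{\CH}{\mathcal{C}_H^0}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\PP}{\mathscr{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Radii of starlikeness of harmonic mappings}
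\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a univalent harmonic mapping of the unit disk. We find the largest radius up to which $f$ must take concentric disks onto starlike domains, both when the image of $f$ is convex and when it is close-to-convex. In the first case the radius is $\sqrt{(7\sqrt7-17)/2}=0.8718\ldots$ In the second it is an explicit algebraic number $0.4573\ldots$, attained by the harmonic Koebe mapping after a change of base point. The second result comes from an integral representation: the real part of every normalized close-to-convex harmonic mapping is an average of the real parts of such Koebe mappings.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $\D$ is the unit disk, $\T$ is its boundary, and $\D_r=\{|z|<r\}$. We write $\SH$ for the class of sense-preserving univalent harmonic mappings $f=h+\overline g\colon\D\to\C$, where $h$ and $g$ are holomorphic and
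\[
h(0)=g(0)=g'(0)=0,\qquad h'(0)=1 .
\]
The subclasses $\KH\subset\CH\subset\SH$ consist of the mappings whose image is convex and close-to-convex, respectively. Recall that a simply connected domain is \emph{close-to-convex} if its complement is a union of non-crossing half-lines. Starlike domains and domains convex in one direction are examples.

A conformal map onto a convex domain takes every disk $\D_r$ onto a convex domain, and the same is true with ``starlike'' in place of ``convex''. Harmonic mappings have neither of these hereditary properties, see~\cite{CDO,DuH}. Even when $f(\D)$ is convex, $f(\D_r)$ can fail to be starlike. This leads to the following quantity.

\begin{definition}
The \emph{radius of starlikeness} of a subclass of $\SH$ is the largest $R\le1$ such that $f(\D_r)$ is starlike with respect to the origin for all $f$ in the subclass and all $0<r<R$.
\end{definition}

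\begin{question}\label{q:main}
What are the radii of starlikeness of $\KH$ and $\CH$?
\end{question}

The normalization plays no role here, since all the properties involved are preserved by real affine maps of the target.

Let us first recall the conformal case. Grunsky~\cite{Gr} proved that the radius of starlikeness of all univalent functions is $\tanh\frac\pi4$. For close-to-convex functions Lewandowski found the value $4\sqrt2-5$, see~\cite{Lw,DuU}.

In the harmonic theory, which goes back to Clunie and Sheil-Small~\cite{CS}, the radii of \emph{convexity} are known. Ruscheweyh and Salinas~\cite{RS} obtained $\sqrt2-1$ for $\KH$, and Sheil-Small~\cite{SS} obtained $3-\sqrt8$ for $\CH$. Zhong~\cite{Zh} recently extended the latter value to all of $\SH$. These numbers are lower bounds in Question~\ref{q:main}. In the other direction, Nagpal and Ravichandran~\cite{NR} studied the question and computed the radius of starlikeness of the half-plane mapping
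\begin{equation}\label{eq:L}
L(z)=\re\frac z{1-z}+i\im\frac z{(1-z)^2},
\end{equation}
which belongs to $\KH$. To our knowledge the exact radius has not been determined for either class. For related problems we refer to~\cite{BL}, and for the recent solution of the growth problem in $\KH$ to~\cite{EHM}.

We answer Question~\ref{q:main} for both classes. In the convex case the half-plane mapping is extremal.

\begin{theorem}\label{thm:convex}\textnormal{\textbf{(Convex image)}}
The radius of starlikeness of $\KH$ is
\[
r_K=\sqrt{\frac{7\sqrt7-17}{2}}=0.8718\ldots
\]
\end{theorem}

The close-to-convex case is our main result. To state it we need the polynomial
\begin{equation}\label{eq:p}
\begin{split}
p(s,c)={}&1+(2c^2-4c-1)\,s+\tfrac23\,c\,(2c-1)(2c^2+3)\,s^2\\
&+(2+2c+2c^2-8c^3)\,s^3+(4c^2-2c-1)\,s^4+\tfrac13(1-2c)\,s^5 .
\end{split}
\end{equation}

\begin{theorem}\label{thm:main}\textnormal{\textbf{(Close-to-convex image)}}
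The radius of starlikeness of $\CH$ is the smallest number $r_C>0$ for which $p(r_C,\cdot)$ has a zero in $[-1,1]$. It satisfies
\[
0.457<r_C<0.458 .
\]
The mappings in $\SH$ that are convex in one direction have the same radius of starlikeness.
\end{theorem}

Numerically $r_C\approx0.45737$. The extremal mapping is obtained from the harmonic Koebe mapping
\begin{equation}\label{eq:K}
K(z)=\re\frac{W^3-1}{6}+i\im\frac{W^2}{4},\qquad W=\frac{1+z}{1-z},
\end{equation}
by composing it with an automorphism of $\D$ and an affine map.

Theorem~\ref{thm:main} will be deduced from a description of the real parts of close-to-convex mappings. Note that $\re f=\re(h+g)$. For $\omega\in\T$ and $\sigma\in\{-1,1\}$ set
\begin{equation}\label{eq:kernel}
\Phi_{\omega,\sigma}(z)=\frac{(1+\sigma\omega^2z)^2}{(1-\omega z)^4}.
\end{equation}

\begin{theorem}\label{thm:rep}\quad
\begin{enumerate}
\item For every $f=h+\overline g\in\CH$ there is a Borel probability measure $\mu$ on $\T\times\{-1,1\}$ such that
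\begin{equation}\label{eq:rep}
h'(z)+g'(z)=\int\Phi_{\omega,\sigma}(z)\,d\mu(\omega,\sigma),\qquad z\in\D .
\end{equation}
\item Each $\Phi_{\omega,\sigma}$ equals $h'+g'$ for some $h+\overline g\in\SH$ which is convex in one direction.
\end{enumerate}
\end{theorem}

Thus the closed convex hull of $\{h'+g'\colon h+\overline g\in\CH\}$ consists exactly of the integrals~\eqref{eq:rep}. Every linear extremal problem for $\re f$ over $\CH$ is thereby reduced to a problem in one real variable. This is a harmonic counterpart of the theorem of Brickman, MacGregor and Wilken~\cite{BMW} on close-to-convex conformal maps.

The proof starts from a factorization of $h'+g'$. Factorizations of this type are classical for functions convex in one direction and for Kaplan classes~\cite{DuU,SSk}; see~\cite{WLZ,EHM} for related representations of harmonic mappings. We then use an argument of Brannan, Clunie and Kirwan~\cite{BCK}, which leaves three poles on the circle. The new step is to observe that these poles can be exchanged between the factors. At an extreme point this forces them to coincide, and it ties the zero of~\eqref{eq:kernel} to the pole.

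We do not determine the radius of starlikeness of the whole class $\SH$, nor that of its starlike members. For these classes Theorem~\ref{thm:main} gives the following one-sided bounds.

\begin{corollary}
The radius of starlikeness of $\SH$ is at most $r_C$. The radius of starlikeness of the mappings in $\SH$ with starlike image is at least $r_C$.
\end{corollary}

\section{Preliminaries}

\subsection{A change of base point}
Let $f$ be a sense-preserving univalent harmonic mapping of $\D$. By Lewy's theorem~\cite{Le} its Jacobian $J_f$ is positive, so $f$ is a real analytic diffeomorphism. For $z=re^{i\theta}$ we put
\[
S_f(z)=\im\Big[\,\overline{(f(z)-f(0))}\;\partial_\theta f(z)\Big].
\]
The domain $f(\D_r)$ is starlike with respect to $f(0)$ if and only if $S_f\ge0$ on $|z|=r$.

The quantity $S_f$ is quadratic in $f$. The usual Koebe transform, introduced for harmonic mappings in~\cite{SS}, makes it linear. Let $z_1=re^{i\theta}$ with $0<r<1$, and define
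\[
\tau(z)=e^{i\theta}\,\frac{r-z}{1-rz},\qquad M=D(f\circ\tau)(0),\qquad f^*=M^{-1}\big(f\circ\tau-f(z_1)\big).
\]
Then $f^*\in\SH$, and $f^*(\D)$ is an affine image of $f(\D)$.

\begin{lemma}\label{lem:base}
With this notation,
\begin{equation}\label{eq:base}
S_f(z_1)=r(1-r^2)\,J_f(z_1)\,\re f^*(r).
\end{equation}
Given $0<r<1$, every member of $\SH$ is the mapping $f^*$ associated with some $f\in\SH$ and the point $z_1=r$.
\end{lemma}

\begin{proof}
We have $\tau(0)=z_1$, $\tau(r)=0$ and $\tau'(0)=-(1-r^2)z_1/r$. Hence
\[
f(z_1)-f(0)=-M\big(f^*(r)\big),\qquad \partial_\theta f(z_1)=-\frac r{1-r^2}\,M(i),
\]
and $\det M=(1-r^2)^2J_f(z_1)$. Since $\im(\overline ab)$ is the determinant of the vectors $a$ and $b$, this gives~\eqref{eq:base}. For $z_1=r$ the map $\tau$ is an involution, so $(f^*)^*=f$ for $f\in\SH$. The last claim follows.
\end{proof}

\subsection{Smooth approximation}
A conformal map $\varphi$ of $\D$ has close-to-convex image if and only if, for every $\rho<1$, the tangent angle $T(\theta)$ of the curve $\theta\mapsto\varphi(\rho e^{i\theta})$ satisfies
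\begin{equation}\label{eq:kaplan}
T(\theta_2)>T(\theta_1)-\pi\qquad\text{whenever }\theta_1<\theta_2 .
\end{equation}
This is due to Kaplan~\cite{Ka} and Lewandowski~\cite{Lw}. If $\varphi(\D)$ is convex, then all these curves are convex~\cite{DuU}.

\begin{lemma}\label{lem:smooth}
Every $f\in\CH$ is a locally uniform limit of mappings $f_n\in\SH$ with the following properties. Each $f_n$ extends to a harmonic diffeomorphism of a neighborhood of $\overline\D$, and the tangent angle of $\theta\mapsto f_n(e^{i\theta})$ satisfies~\eqref{eq:kaplan}. If $f\in\KH$, then the curves $f_n(\T)$ can be taken convex.
\end{lemma}

\begin{proof}
Let $\varphi$ map $\D$ conformally onto $f(\D)$ with $\varphi(0)=0$, and let $\rho_n\nearrow1$. The sets $U_n=f^{-1}(\varphi(\D_{\rho_n}))$ are Jordan domains with analytic boundary, and they exhaust $\D$. Let $\psi_n$ map $\D$ conformally onto $U_n$ with $\psi_n(0)=0$ and $\psi_n'(0)>0$. Each $\psi_n$ extends conformally beyond $\T$, and $\psi_n(z)\to z$ locally uniformly by Carath\'eodory's kernel theorem. Take $f_n=(f\circ\psi_n)/\psi_n'(0)$. Up to a dilation, its boundary curve is an orientation preserving reparametrization of $\varphi(\rho_ne^{i\theta})$.
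\end{proof}

\subsection{Functions with values in a half-plane}
For $-\pi\le\gamma\le\pi$ let $\PP_\gamma$ be the set of zero-free holomorphic functions $P$ in $\D$ such that
\[
P(0)=1\qquad\text{and}\qquad\Big|\arg P-\frac\gamma2\Big|\le\frac\pi2 .
\]
Here and below the argument of a zero-free function with value $1$ at the origin is the branch vanishing there. By the Herglotz formula, $\PP_\gamma$ consists of the functions
\begin{equation}\label{eq:herglotz}
P(z)=\int_\T\frac{1+e^{i\gamma}\zeta z}{1-\zeta z}\,d\nu(\zeta),
\end{equation}
where $\nu$ is a probability measure. If $|\gamma|<\pi$, then $P$ determines $\nu$. If $|\gamma|=\pi$, then $P\equiv1$. Directly from the definition,
\begin{equation}\label{eq:mean}
P_1\in\PP_{\gamma_1},\quad P_2\in\PP_{\gamma_2}\quad\Longrightarrow\quad\sqrt{P_1P_2}\in\PP_{(\gamma_1+\gamma_2)/2}.
\end{equation}

\subsection{Shears and extreme points}
We quote two standard results. The first is~\cite[Theorem 5.3]{CS}.

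\begin{proposition}\label{pr:shear}
Let $h$ and $g$ be holomorphic in $\D$ with $|g'|<|h'|$, and let $\vartheta\in\R$. Then $h+\overline g$ is univalent with image convex in the direction $e^{i\vartheta}$ if and only if the same is true of $h-e^{2i\vartheta}g$.
\end{proposition}

The second combines the theorems of Krein--Milman and Milman~\cite[Chapter 3]{Ru}. The holomorphic functions in $\D$ are given the topology of locally uniform convergence.

\begin{proposition}\label{pr:KM}
Let $\FF$ be a compact family of holomorphic functions in $\D$. Its closed convex hull $\overline{\mathrm{co}}\,\FF$ is compact and is the closed convex hull of its extreme points. All these extreme points belong to $\FF$.
\end{proposition}

\section{The integral representation}

In this section we prove the first part of Theorem~\ref{thm:rep}. Let $\FF$ be the family of all functions
\begin{equation}\label{eq:F}
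\Phi(z)=\frac{P(z)^2}{(1-xz)(1-yz)},\qquad x,y\in\T,\quad P\in\PP_\gamma,\quad e^{2i\gamma}=xy .
\end{equation}
By~\eqref{eq:herglotz}, $\FF$ is a continuous image of a compact set of parameters $(x,y,\gamma,\nu)$, so it is compact. The representation is a consequence of the following two propositions.

\begin{proposition}\label{pr:factor}
If $h+\overline g\in\CH$, then $h'+g'\in\FF$.
\end{proposition}

\begin{proposition}\label{pr:extreme}
Every extreme point of $\overline{\mathrm{co}}\,\FF$ is one of the functions $\Phi_{\omega,\sigma}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pr:factor}]
Since $\FF$ is closed, we may assume that $f=h+\overline g=u+iv$ has the properties of the mappings $f_n$ in Lemma~\ref{lem:smooth}. Put $\Phi=h'+g'=u_x-iu_y$. This function has no zeros in $\overline\D$, and $\Phi(0)=1$. At $z=e^{i\theta}$ we compare the two vectors
\[
iz\Phi(z)=u_\theta+iu_r\qquad\text{and}\qquad f_\theta=u_\theta+iv_\theta .
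\]
If $u_\theta\ne0$, they lie in the same one of the two open half-planes bounded by the imaginary axis. If $u_\theta=0$, then $u_rv_\theta=J_f>0$, so they point in the same direction. In particular their quotient is never negative. Let
\[
\Theta(\theta)=\theta+\frac\pi2+\arg\Phi(e^{i\theta}),\qquad T(\theta)=\Theta(\theta)-\Arg\frac{iz\Phi(z)}{f_\theta},
\]
where $\Arg$ is the principal value. Then $T$ is a continuous tangent angle of the boundary curve, and $T(\theta+2\pi)=T(\theta)+2\pi$. The comparison above shows that
\begin{equation}\label{eq:index}
|\Theta(\theta)-\pi k(\theta)|\le\frac\pi2,\qquad\text{where }k(\theta)=\Big\lfloor\frac{T(\theta)}\pi+\frac12\Big\rfloor .
\end{equation}

We now replace $k$ by the monotone function $k_0(\theta)=\max_{t\le\theta}k(t)$. Condition~\eqref{eq:kaplan} gives $k_0-1\le k\le k_0$. Together with~\eqref{eq:index} this yields
\begin{equation}\label{eq:index2}
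\Big|\Theta(\theta)-\pi k_0(\theta)+\frac\pi2\Big|\le\pi .
\end{equation}
The function $k_0$ is nondecreasing and integer valued, and $k_0(\theta+2\pi)=k_0(\theta)+2$. Hence there are $\alpha,\beta\in\R$ such that, outside a discrete set,
\[
k_0(\theta)=\Big\lfloor\frac{\theta-\alpha}{2\pi}\Big\rfloor+\Big\lfloor\frac{\theta-\beta}{2\pi}\Big\rfloor .
\]
Set $x=e^{-i\alpha}$, $y=e^{-i\beta}$ and $Q(z)=(1-xz)(1-yz)\Phi(z)$. For almost every $\theta$,
\[
\arg(1-xe^{i\theta})=\frac{\theta-\alpha-\pi}2-\pi\Big\lfloor\frac{\theta-\alpha}{2\pi}\Big\rfloor ,
\]
and likewise for $y$. Therefore
\[
\arg Q(e^{i\theta})=\Theta(\theta)-\pi k_0(\theta)+\frac\pi2+\gamma,\qquad\text{where }\gamma=-2\pi-\frac{\alpha+\beta}2 .
\]
Since $\arg Q$ is a bounded harmonic function, \eqref{eq:index2} implies that $|\arg Q-\gamma|\le\pi$ in all of $\D$. Evaluating at the origin gives $|\gamma|\le\pi$. Thus $P=\sqrt Q$ belongs to $\PP_\gamma$. Finally $e^{2i\gamma}=xy$, so $\Phi\in\FF$.
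\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:extreme}]
Let $\Phi$ be an extreme point. By Proposition~\ref{pr:KM} it belongs to $\FF$.

\emph{Step 1.} We claim that in \emph{every} representation~\eqref{eq:F} of $\Phi$ the function $P$ has the form
\begin{equation}\label{eq:atom}
P(z)=\frac{1+e^{i\gamma}\zeta z}{1-\zeta z}\qquad\text{for some }\zeta\in\T .
\end{equation}
This is the argument of~\cite{BCK}. If~\eqref{eq:atom} fails, then $|\gamma|<\pi$ and the measure in~\eqref{eq:herglotz} is not a point mass. Hence $P=tP_1+(1-t)P_2$ with $0<t<1$ and distinct $P_1,P_2\in\PP_\gamma$. Then
\[
\Phi=t\,\frac{PP_1}{(1-xz)(1-yz)}+(1-t)\,\frac{PP_2}{(1-xz)(1-yz)} .
\]
The two quotients are distinct, and they belong to $\FF$ by~\eqref{eq:mean}. This contradicts the extremality of $\Phi$.

\emph{Step 2.} Fix one representation and write $\eta=e^{i\gamma}\zeta$, so that
\[
\Phi(z)=\frac{(1+\eta z)^2}{(1-\zeta z)^2(1-xz)(1-yz)} .
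\]
We exchange the pole belonging to $x$ with one of the two poles belonging to $\zeta$. Choose $\gamma_1\in[-\pi,\pi]$ with $e^{i\gamma_1}x=\eta$. Then $(1+\eta z)/(1-xz)$ belongs to $\PP_{\gamma_1}$. By~\eqref{eq:mean},
\[
\widetilde P(z)=\left(\frac{(1+\eta z)^2}{(1-\zeta z)(1-xz)}\right)^{1/2}\in\PP_{\widetilde\gamma},\qquad\widetilde\gamma=\frac{\gamma+\gamma_1}2 .
\]
Moreover,
\[
e^{2i\widetilde\gamma}=\frac{e^{i\gamma}\eta}x=\frac{e^{2i\gamma}\zeta}x=\zeta y .
\]
Consequently
\[
\Phi(z)=\frac{\widetilde P(z)^2}{(1-\zeta z)(1-yz)}
\]
is a second representation of the form~\eqref{eq:F}. By Step 1, $\widetilde P$ is rational. If $x\ne\zeta$, however, $\widetilde P^{\,2}$ has odd order at $z=1/x$. Hence $x=\zeta$, and by symmetry $y=\zeta$.

It follows that $e^{2i\gamma}=\zeta^2$. Thus $\eta=\sigma\zeta^2$ with $\sigma=\pm1$, and $\Phi=\Phi_{\zeta,\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}, part \textnormal{(1)}]
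The integrals~\eqref{eq:rep} form a compact convex set containing every $\Phi_{\omega,\sigma}$. By Propositions~\ref{pr:KM} and~\ref{pr:extreme} this set contains $\FF$. By Proposition~\ref{pr:factor} it contains $h'+g'$.
\end{proof}

\section{Starlikeness of close-to-convex mappings}

Here we prove the lower bound in Theorem~\ref{thm:main}. In view of Lemma~\ref{lem:base} and Theorem~\ref{thm:rep}, everything depends on the sign of
\[
I_{\omega,\sigma}(r)=\re\int_0^r\Phi_{\omega,\sigma}(z)\,dz .
\]

\begin{lemma}\label{lem:formula}
For $0<r<1$ we have
\[
I_{\omega,\sigma}(r)=\frac{r\,p(\sigma r,\sigma\re\omega)}{|1-\omega r|^6}.
\]
\end{lemma}

\begin{proof}
Since $\Phi_{\omega,-1}(z)=\Phi_{-\omega,1}(-z)$, it suffices to integrate $\Phi_{\omega,1}$ from $0$ to a point $s\in(-1,1)$. With $w=z/(1-\omega z)$ we have
\[
\Phi_{\omega,1}(z)\,dz=\big(1+(\omega+\omega^2)w\big)^2dw .
\]
This gives
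\[
\int_0^s\Phi_{\omega,1}(z)\,dz=\frac{sB}{(1-\omega s)^3},\qquad B=1+(\omega^2-\omega)s+\frac{\omega^2-\omega^3+\omega^4}3\,s^2 .
\]
For $\omega=e^{it}$ the real part of $B(1-\overline\omega s)^3$ equals
\begin{align*}
&1+(\cos2t-4\cos t)\,s+\big(3-3\cos t+\tfrac{10}3\cos2t-\tfrac13\cos3t+\tfrac13\cos4t\big)s^2\\
&\quad+(3-4\cos t+\cos2t-2\cos3t)\,s^3+(1-2\cos t+2\cos2t)\,s^4\\
&\quad+\tfrac13(1-2\cos t)\,s^5 ,
\end{align*}
which is $p(s,\cos t)$.
\end{proof}

The next lemma allows us to locate the first zero by looking at only two radii.

\begin{lemma}\label{lem:once}
If $0<r_1<r_2\le0.46$ and $I_{\omega,\sigma}(r_1)\le0$, then $I_{\omega,\sigma}(r_2)<0$.
\end{lemma}

\begin{proof}
By conjugation we may assume that $\omega=e^{it}$ with $0\le t\le\pi$. For $0\le r\le0.46$ let
\[
\phi(r)=\arg\Phi_{\omega,\sigma}(r)=-4\arg(1-\omega r)+2\arg(1+\sigma\omega^2r).
\]
Then $\phi(0)=0$ and $|\phi|\le6\arcsin r<\pi$. With $c=\cos t$,
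\[
\phi'(r)=4\sin t\left(\frac1{|1-\omega r|^2}+\frac{\sigma c}{|1+\sigma\omega^2r|^2}\right).
\]
We claim that on $[0,0.46]$ either $\phi$ is nondecreasing or $|\phi|<\pi/2$. The first alternative clearly holds if $\sigma c\ge0$. It also holds if $\sigma=-1$ and $c>0$, because then $2c^2-1\le c$ and so $|1-\omega^2r|\ge|1-\omega r|$.

Suppose that $\sigma=1$ and $c=-b<0$. In this case
\[
|1+\omega^2r|^2-b\,|1-\omega r|^2=(1-b)\big(1+r^2-2r(1+b)\big).
\]
If $b\le1/4$, this is nonnegative for $r\le1/2$, and again $\phi'\ge0$. If $b>1/4$, then
\[
0\le-4\arg(1-\omega r)\le4\arctan\frac r{1+r/4}\le4\arctan\frac{0.46}{1.115}<\frac\pi2 .
\]
Since $\sin2t\le0$, the second term of $\phi$ lies in $[-\pi/3,0]$. Thus $|\phi|<\pi/2$, and the claim is proved.

The derivative $I_{\omega,\sigma}'=|\Phi_{\omega,\sigma}|\cos\phi$ is real analytic and equals $1$ at the origin. By the claim, once it has become negative it stays negative up to $r=0.46$. Since $I_{\omega,\sigma}(0)=0$, the assumption $I_{\omega,\sigma}(r_1)\le0$ forces $I'_{\omega,\sigma}$ to be negative somewhere in $(0,r_1)$. Hence $I_{\omega,\sigma}$ is strictly decreasing on $[r_1,r_2]$.
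\end{proof}

\begin{proposition}\label{pr:root}
The number $r_C$ of Theorem~\ref{thm:main} exists and lies in $(0.457,0.458)$. All the functions $I_{\omega,\sigma}$ are positive on $(0,r_C)$. There is $\omega_0\in\T$ such that $I_{\omega_0,1}<0$ on $(r_C,0.46]$.
\end{proposition}

\begin{proof}
With an error below $10^{-6}$ in each coefficient, \eqref{eq:p} gives
\begin{align*}
p(0.457,c)&\approx0.556931c^4-1.042017c^3+2.114756c^2-2.155335c+0.696915,\\
p(0.458,c)&\approx0.559371c^4-1.048261c^3+2.123204c^2-2.160821c+0.696860,\\
p(-0.458,c)&\approx0.559371c^4+0.488890c^3-0.093084c^2+1.145761c+1.215138.
\end{align*}
The first polynomial has second derivative greater than $2$ on $[-1,1]$. At $c=0.69$ its value exceeds $4\cdot10^{-4}$ and its derivative has modulus less than $10^{-2}$. By Taylor's formula it is bounded below on $[-1,1]$ by
\[
4\cdot10^{-4}-\tfrac14\cdot10^{-4}>0 .
\]
The second polynomial is less than $-8\cdot10^{-4}$ at $c=0.69$. The derivative of the third one exceeds $1.14-0.78c^2$ on $[-1,0]$ and $1.14-0.19c$ on $[0,1]$. So the third polynomial increases on $[-1,1]$, and its minimum is $p(-0.458,-1)=(1-0.458)^5>0$.

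By Lemmas~\ref{lem:formula} and~\ref{lem:once}, every $I_{\omega,-1}$ is positive on $(0,0.458]$ and every $I_{\omega,1}$ is positive on $(0,0.457]$. On the other hand $\min_\omega I_{\omega,1}(0.458)<0$. The first positive zero of the continuous function $\min_\omega I_{\omega,1}$ therefore lies in $(0.457,0.458)$. By Lemma~\ref{lem:formula} this zero is $r_C$. Choose $\omega_0$ with $I_{\omega_0,1}(r_C)=0$ and apply Lemma~\ref{lem:once} once more.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $f\in\CH$ and $0<|z_1|=r<r_C$. The mapping $f^*$ of Lemma~\ref{lem:base} belongs to $\CH$. Let $\mu$ be the measure that Theorem~\ref{thm:rep} associates with it. Then
\[
\re f^*(r)=\int I_{\omega,\sigma}(r)\,d\mu(\omega,\sigma)>0
\]
by Proposition~\ref{pr:root}. Now~\eqref{eq:base} gives $S_f(z_1)>0$. Hence $f(\D_r)$ is starlike for every $r<r_C$.
\end{proof}

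\section{Sharpness of Theorems~\ref{thm:main} and~\ref{thm:rep}}

We first show that each kernel comes from a univalent mapping.

\begin{proof}[Proof of Theorem~\ref{thm:rep}, part \textnormal{(2)}]
Put $\varepsilon=\sigma\omega^2$ and define $f_{\omega,\sigma}=h+\overline g$ by
\[
h'(z)=\frac{1+\varepsilon z}{(1-\omega z)^4},\qquad g'(z)=\varepsilon z\,h'(z),\qquad h(0)=g(0)=0 .
\]
Then $|g'|<|h'|$, the normalization of $\SH$ holds, and $h'+g'=\Phi_{\omega,\sigma}$. Choose $\vartheta$ with $e^{2i\vartheta}=\sigma\overline\omega$, and let $G=h-e^{2i\vartheta}g$. We have $G'(z)=(1+\varepsilon z)/(1-\omega z)^3$, that is,
\[
G=w+\frac{\varepsilon+\omega}2\,w^2,\qquad w=\frac z{1-\omega z}.
\]
The variable $w$ ranges over a half-plane whose boundary line has direction $i\overline\omega$.

If $\varepsilon+\omega=0$, then $G$ maps $\D$ conformally onto this half-plane. Otherwise $G=\frac12(\varepsilon+\omega)(w-w_0)^2+\mathrm{const}$, where $w_0$ is the point of the boundary line corresponding to $z=-\overline\varepsilon$. Then $G$ maps $\D$ conformally onto the complement of a half-line with direction
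\[
-(\varepsilon+\omega)\overline\omega^{\,2}=-(\sigma+\overline\omega).
\]
Since $(\sigma+\overline\omega)^2=\sigma\overline\omega\,|\sigma+\overline\omega|^2$, this half-line is parallel to $e^{i\vartheta}$. In both cases $G(\D)$ is convex in the direction $e^{i\vartheta}$. By Proposition~\ref{pr:shear}, $f_{\omega,\sigma}$ is univalent and convex in the same direction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\omega_0$ be as in Proposition~\ref{pr:root}, and let $r_C<r\le0.46$. By Lemma~\ref{lem:base} there is $f\in\SH$ with $f^*=f_{\omega_0,1}$ for the point $z_1=r$. Its image is an affine copy of $f_{\omega_0,1}(\D)$, so it is convex in one direction. In particular $f\in\CH$. By~\eqref{eq:base},
\[
S_f(r)=r(1-r^2)\,J_f(r)\,I_{\omega_0,1}(r)<0 ,
\]
so $f(\D_r)$ is not starlike. As $r$ may be taken arbitrarily close to $r_C$, the proof of Theorem~\ref{thm:main} is complete.
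\end{proof}

\begin{remark}
Suppose that $\varepsilon+\omega\ne0$. This is the case for $(\omega_0,1)$, since $\Phi_{-1,1}(z)=(1+z)^{-2}$ is positive on $(0,1)$. Let $W$ map $\D$ conformally onto the right half-plane with $W(-\overline\varepsilon)=0$ and $W(\overline\omega)=\infty$. Then $(W^3)'$ is a constant multiple of $\Phi_{\omega,\sigma}$. The constant is real, because both $z(W^3)'$ and $z\Phi_{\omega,\sigma}$ are real on $\T\setminus\{\overline\omega\}$. Similarly, $e^{-i\vartheta}G$ is a real multiple of $W^2$ plus a constant. So the coordinates $\re f_{\omega,\sigma}$ and $\im(e^{-i\vartheta}f_{\omega,\sigma})$ are affine functions of $\re W^3$ and $\im W^2$, respectively. Comparing with~\eqref{eq:K}, we see that $f_{\omega,\sigma}$ is the mapping $K$ composed with an automorphism of $\D$ and an affine map.
\end{remark}

\section{The convex case, Proof of Theorem~\ref{thm:convex}}

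On a convex curve every linear coordinate increases along one arc and decreases along the complementary arc. We combine this with a count of sign changes, in the manner of P\'olya and Schoenberg~\cite{PS} and of Ruscheweyh and Salinas~\cite{RS}.

Fix $0<r<1$ and write the Poisson kernel as
\[
P_r(t)=\frac{1-r^2}{d(t)},\qquad d(t)=1+r^2-2r\cos t .
\]
With $N(t)=(\cos t-r)\,d(t)$ we have
\begin{equation}\label{eq:poisson}
P_r(t)-1=\frac{2rN(t)}{d(t)^2},\qquad P_r'(t)=-\frac{2r(1-r^2)\sin t}{d(t)^2}.
\end{equation}
Differentiation gives
\begin{equation}\label{eq:q}
\frac d{dt}\,\frac{N(t)}{\sin t}=-\frac{q_r(\cos t)}{\sin^2t},\qquad q_r(c)=2rc^3-r(5+r^2)c+1+3r^2 .
\end{equation}

\begin{lemma}\label{lem:q}
If $r<r_K$, then $q_r>0$ on $[-1,1]$. If $r_K<r<1$, then $q_r$ takes negative values in $(0,1)$.
\end{lemma}

\begin{proof}
Clearly $q_r>0$ on $[-1,0]$. On $[0,1]$ the minimum is attained at $c_*=\sqrt{(5+r^2)/6}<1$, and it equals $1+3r^2-\frac23r(5+r^2)c_*$. With $x=r^2$, this number has the same sign as
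\[
27(1+3x)^2-2x(5+x)^3=(1-x)^2(27-34x-2x^2).
\]
The positive root of the last factor is $(7\sqrt7-17)/2=r_K^2$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $r<r_K$ and $(a,b)\in\R^2\setminus\{(0,0)\}$. Then $\kappa=a(P_r-1)+bP_r'$ has at most two zeros in a period.
\end{lemma}

\begin{proof}
We use~\eqref{eq:poisson}. If $a=0$, the zeros are $0$ and $\pi$. If $a\ne0$, these two points are not zeros, since $N(0)=(1-r)^3$ and $N(\pi)=-(1+r)^3$. At any other zero, $N(t)/\sin t=b(1-r^2)/a$. By~\eqref{eq:q} and Lemma~\ref{lem:q}, the left hand side is strictly decreasing on $(0,\pi)$ and on $(\pi,2\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $f\in\KH$. We show that $S_f\ge0$ in $\D_{r_K}$. By Lemma~\ref{lem:smooth} we may assume that $f$ is smooth in $\overline\D$ and that $f(\T)$ is a convex curve. Since $S_f(z)=|z|^2+O(|z|^3)$, it is enough to prove that $S_f$ has no zero with $0<|z|<r_K$.

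Suppose that it has one. After a rotation we may assume that $S_f(r)=0$ with $0<r<r_K$. Then some nonzero real linear functional $\ell$ annihilates both $f(r)-f(0)$ and $\partial_\theta f(r)$. Put $u(t)=\ell(f(e^{it}))$. The Poisson formula gives
\begin{equation}\label{eq:orth}
\int_0^{2\pi}(P_r-1)\,u\,dt=\int_0^{2\pi}P_r'\,u\,dt=0 .
\end{equation}
The function $u$ is not constant. By convexity there are $\alpha<\beta<\alpha+2\pi$ such that $u'\ge0$ on $[\alpha,\beta]$ and $u'\le0$ on $[\beta,\alpha+2\pi]$.

Choose $(a,b)\ne(0,0)$ so that the function $\kappa$ of Lemma~\ref{lem:two} has zero integral over $[\alpha,\beta]$. Its integral over a full period is also zero. Hence $A(t)=\int_\alpha^t\kappa$ vanishes at $\alpha$, $\beta$ and $\alpha+2\pi$. By Rolle's theorem $\kappa$ has a zero in each of the two open intervals between these points. By Lemma~\ref{lem:two} it has no other zeros in $[\alpha,\alpha+2\pi)$. Consequently $A$ has no zeros in the two open intervals, and it changes sign at $\beta$ because $\kappa(\beta)\ne0$. Thus $Au'$ has constant sign and does not vanish identically. Integrating by parts,
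\[
\int_\alpha^{\alpha+2\pi}\kappa\,u\,dt=-\int_\alpha^{\alpha+2\pi}A\,u'\,dt\ne0 .
\]
This contradicts~\eqref{eq:orth}. So the radius of starlikeness of $\KH$ is at least $r_K$.

For the opposite inequality we repeat the computation of~\cite{NR} for the mapping~\eqref{eq:L}. We have
\[
L(re^{it})=\frac r{d(t)^2}\,\big(N(t)+i(1-r^2)\sin t\big),
\]
and therefore, by~\eqref{eq:q},
\[
S_L(re^{it})=\frac{r^2(1-r^2)}{d(t)^4}\,q_r(\cos t).
\]
By Lemma~\ref{lem:q}, $L(\D_r)$ is not starlike for any $r\in(r_K,1)$.
\end{proof}

\end{document}
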